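\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\MM}{\mathbf M}
\newcommand{\II}{\mathbf I}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\zR}{\mathbb R}
\newcommand{\zC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Markov constants of real Banach spaces]{The Markov constants of a real Banach space are governed by a Dini integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Markov constant $\MM(m,k,X)$ of a real Banach space $X$ is the least $C$ such that $\|\hat d^kP\|\le C\|P\|$ for all $m$-homogeneous polynomials $P$ on $X$. We determine $\MM(m,k,X)^{1/k}$ up to absolute factors, for all $m$, $k$ and $X$, in terms of a Dini integral of the norm. This identifies the spaces in which Bernstein's inequality $\|dP\|\le Cm\|P\|$ holds. It also shows that $\MM(m,1,X)=o(m\log m)$ exactly when $X$ is uniformly smooth.

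We then find the exact asymptotic behaviour of Harris' constants $c_{m,k}=\sup_X\MM(m,k,X)$ in every range of $k$. In particular,
$$c_{m,1}=\frac{2m}{\pi}\Big(\log m+\log\log m+1+\gamma+\log\frac{8}{\pi^2}+o(1)\Big).$$
\end{abstract}

\maketitle

\section{Introduction}

Inequalities of Bernstein and Markov type bound the derivatives of a polynomial by its uniform norm. For homogeneous polynomials they depend strongly on the scalar field. Let $X$ be a nonzero Banach space with unit sphere $S_X$. Let $\PP(^mX)$ be the space of continuous scalar $m$-homogeneous polynomials on $X$, normed by $\|P\|=\sup_{S_X}|P|$. For $1\le k\le m$ put
$$\hat d^kP(\xx)(\yy)=\frac{d^k}{dt^k}P(\xx+t\yy)\Big|_{t=0},\qquad \|\hat d^kP\|=\sup_{\xx,\yy\in S_X}|\hat d^kP(\xx)(\yy)|,$$
and write $dP$ when $k=1$. The \emph{Markov constants} of $X$ are
$$\MM(m,k,X):=\sup\{\|\hat d^kP\|: P\in\PP(^mX),\ \|P\|\le1\}.$$

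In a complex space, Cauchy's estimate gives $\MM(m,1,X)\le em$. In a real Hilbert space, $\MM(m,k,X)=m!/(m-k)!$ by the theorems of Kellogg \cite{Kel} and Banach \cite{Ban}. Other real spaces behave differently, and from now on $X$ is real. The question of the size of
$$c_{m,k}:=\sup_X\MM(m,k,X)$$
goes back to Problem 74 of the Scottish Book, due to Mazur and Orlicz, and to Harris' commentary on it \cite{H1}. Sarantopoulos \cite{Sar} gave bounds which for $k=1$ have order $m^{3/2}$. Harris \cite{H2} reduced the question to an extremal problem in one variable and proved that $c_{m,k}\le(Cm\log m)^k$. R\'ev\'esz and Sarantopoulos \cite{RS} improved these estimates by weighted potential theory, and showed that $m\log m$ is the true order of $c_{m,1}$. Related bounds can be found in \cite{CS} for $L_p$-spaces and in \cite{Kro} for star-like domains of $\zR^d$.

To our knowledge, two problems have remained open. One is to find the asymptotic behaviour of $c_{m,k}$. The other is to find the growth of the Markov constants of a given space, and in particular to decide which real spaces satisfy Bernstein's inequality $\|dP\|\le Cm\|P\|$. We solve both.

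For $\xx,\yy\in S_X$ and $0<s\le1$ define
$$\Delta_{\xx,\yy}(t)=\|\xx+t\yy\|+\|\xx-t\yy\|-2,\qquad I_{\xx,\yy}(s)=\frac1\pi\int_s^1\frac{\Delta_{\xx,\yy}(t)}{t^2}\,dt,$$
and let $\II_X(s)=\sup_{\xx,\yy\in S_X}I_{\xx,\yy}(s)$. Throughout, $c$ and $C$ are positive absolute constants whose values may change, and $A\asymp B$ means $cB\le A\le CB$. Our main theorem says that $\II_X$ controls all the Markov constants of $X$.

\begin{thm}\label{main}
For every real Banach space $X$ and all $1\le k\le m$,
\begin{equation}\label{order}
\MM(m,k,X)^{1/k}\asymp m\big(1+\II_X(k/m)\big).
\end{equation}
Moreover, for $m\ge3$,
\begin{equation}\label{sharp}
\Big|\frac{\MM(m,1,X)}m-\II_X(1/m)\Big|\le C\Big(1+\frac{\log\log m}{\log m}\,\II_X(1/m)\Big).
\end{equation}
\end{thm}

Thus there are only two possibilities. Either $\II_X$ is bounded and Bernstein's inequality holds, or $\MM(m,1,X)\sim m\,\II_X(1/m)$. We prove the theorem in Section \ref{spaces}. There we also compute the limit of $\MM(m,1,X)/(m\log m)$ for every $X$, and the order of the Markov constants of real $L_p$-spaces. Since polarization costs at most $e^k$, estimate \eqref{order} remains true if the $k$th derivative is normed as a $k$-linear form.

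For Harris' constants we can be more precise. Let $\gamma$ be Euler's constant and, for $r>0$, put
\begin{equation}\label{defg}
g(r)=\frac1\pi\int_{\zR}\frac{\log(1+r|t|)}{1+t^2}\,dt,\qquad \mu(r)=rg'(r)=\frac{r^2-\frac2\pi r\log r}{1+r^2}.
\end{equation}
Differentiating under the integral sign shows that $\mu'>0$, and $\mu$ maps $(0,\infty)$ onto $(0,1)$.

\begin{thm}\label{harris}
As $m\to\infty$, the following hold.
\begin{enumerate}
\item For each fixed $k$, $\ c_{m,k}\sim\big(\frac2\pi m\log m\big)^k$.
\item $\displaystyle c_{m,1}=\frac{2m}\pi\Big(\log m+\log\log m+1+\gamma+\log\frac8{\pi^2}+o(1)\Big)$.
\item If $k\to\infty$ and $m-k\to\infty$, and $r_0$ is defined by $\mu(r_0)=k/m$, then
$$\frac{c_{m,k}}{k!}\sim\frac{e^{mg(r_0)}}{r_0^k\sqrt{2\pi m\,r_0\,\mu'(r_0)}}.$$
\end{enumerate}
\end{thm}

The number $c_{m,k}/k!$ does not change when $k$ is replaced by $m-k$, so (1) and (3) cover all ranges of $k$. For instance, $c_{2k,k}/k!\sim(2e^{4G/\pi})^k/\sqrt{2(\pi-2)k}$, where $G$ is Catalan's constant. Part (2) shows that the $\log\log m$ term in \eqref{sharp} cannot be removed. Theorem \ref{harris} is proved in Section \ref{universal}.

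Homogeneity is essential in all of this. For arbitrary polynomials of degree at most $m$, the best constant is the one of V.~A.~Markov in every real space \cite{Ska,H3}, so it carries no geometric information.

\section{Arbitrary real spaces}\label{spaces}

The difficulty in Theorem \ref{main} is the lower bound. The quantity $I_{\xx,\yy}$ depends only on a plane, but a polynomial on a plane need not extend to $X$ with the same norm. We therefore construct polynomials on $\ell_\infty^d$, with a loss that is only a power of the degree for fixed $d$. We then show that a dimension $d$ of order $\log m$ is enough. Finite dimensional reductions with a subexponential loss were used for polarization constants in \cite{DGR}, through $\ell_1^d$, and for complexification constants in \cite{MR}, through $\ell_\infty^d$. Here the dimension must grow with the degree.

We say that $\varphi\in X^*$ \emph{norms} $\xx$ if $\|\varphi\|=1$ and $\varphi(\xx)=\|\xx\|$. For $\xx,\yy\in X$ let
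\begin{equation}\label{defU}
U_X(\xx+i\yy)=\frac1\pi\int_\zR\frac{\log\|\xx+t\yy\|}{1+t^2}\,dt=\frac1\pi\int_0^\pi\log\big(2\|\xx\cos t+\yy\sin t\|\big)\,dt.
\end{equation}
Let $P\in\PP(^mX)$ with $\|P\|\le1$, and let $p(t)=P(\xx+t\yy)$. Since $\log|p|$ is dominated by its Poisson integral,
\begin{equation}\label{poisson}
\log|p(a+ib)|\le m\,U_X(\xx+a\yy+ib\yy)\qquad(a,b\in\zR).
\end{equation}
This bound is sharp in the sense of $m$th roots. That was shown by Baran \cite{Bar} for planes, and by Mu\~noz-Fern\'andez and Rodr\'iguez-Vidanes \cite{MR} in general. The next lemma and its proof are due to the latter authors \cite[Lemmas 2.1 and 3.2]{MR}. We include their argument for completeness.

\begin{lem}\label{psh}
The function $U=U_{\ell_\infty^d}$ is plurisubharmonic on $\zC^d$. It satisfies $U(\lambda\zz)=\log|\lambda|+U(\zz)$ for $\lambda\in\zC$, and $U(\zz)\ge\log\|\zz\|_\infty$.
\end{lem}

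\begin{proof}
First let $U$ correspond to any norm $N$ on $\zR^d$. The second integral in \eqref{defU} gives the homogeneity and, by Fatou's lemma, upper semicontinuity. The first gives $U\ge\log|\varphi|$ for every real functional $\varphi$ of norm one, with equality at $\lambda\xx$ when $\varphi$ norms $\xx$. So the sub-mean value inequality holds at complex multiples of real vectors.

The norms $\|\cdot\|_{2j}+\frac1j\|\cdot\|_2$ decrease to $\|\cdot\|_\infty$, so we may assume that $N$ is one of them. Then $N$ is smooth off the origin, and its Hessian is positive except in the radial direction. Let $\xx,\yy$ be independent and $w(t)=\xx\cos t+\yy\sin t$. The Levi form of $U$ at $\xx+i\yy$ in the direction $v_1+iv_2$ is a positive multiple of $K(v_1)+K(v_2)$, where
$$K(v)=\int_0^\pi D^2(\log N)(w)[v,v]\,dt.$$
Put $h=N(w)$, $H=D^2N(w)$ and $A=DN(w)v$. Since $A(t+\pi)=-A(t)$, we may shift $t$ so that $A(0)=A(\pi)=0$. Let $q=h(0)\cos t+h'(0)\sin t$. The vector $u=qw'-q'w$ is constant. The function $B=DN(w)u=qh'-q'h$ vanishes at $0$ and $\pi$, and $B'=qH[w',w']$. Hence $B>0$ on $(0,\pi)$, with simple zeros at the endpoints. From $H[u,v]=qA'$, $H[u,u]=qB'$ and $(q/h)'=-B/h^2$ we get
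$$D^2(\log N)(w)[v,v]=\frac1hH\Big[v-\frac ABu,v-\frac ABu\Big]+\Big(\frac{qA^2}{hB}\Big)'.$$
Integration gives $K(v)\ge0$.
\end{proof}

We now turn $U$ into a polynomial of prescribed degree. As in Demailly's approximation theorem \cite{Dem}, the tool is the Ohsawa--Takegoshi theorem \cite{OT}. We use it with the constant of \cite{Blo}: if $\Omega\subset\{\zz\in\zC^n:|z_n|<\rho\}$ is a pseudoconvex domain, every square integrable holomorphic function $f$ on $\Omega\cap\{z_n=0\}$ has a holomorphic extension $F$ to $\Omega$ with $\int|F|^2\le\pi\rho^2\int|f|^2$.

\begin{prop}\label{cube}
Given $d,m\ge1$ and $\zz_0\in\zC^d\setminus\{0\}$, there is a real polynomial $Q\in\PP(^m\ell_\infty^d)$ with $\|Q\|\le1$ and
$$|Q(\zz_0)|\ge(240\,d\,m^2)^{-d}e^{mU(\zz_0)}.$$
\end{prop}

\begin{proof}
We may assume $U(\zz_0)=0$. By Lemma \ref{psh}, $\Omega=\{U<0\}$ is a balanced pseudoconvex domain inside the Euclidean ball of radius $\sqrt d$. The function $\lambda\zz_0\mapsto\lambda^m$ is bounded by one on $\Omega\cap\zC\zz_0$, a disc of area at most $\pi d$. Extend it $d-1$ times along a flag of subspaces, and let $Q_0$ be the $m$-homogeneous part of the resulting function. Taking this part is an average over rotations, so it does not increase the $L_2$-norm. Thus
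$$Q_0(\zz_0)=1,\qquad\int_\Omega|Q_0|^2\le(\pi d)^d.$$

Let $\xx\in[-1,1]^d$ and $\eps=(4m)^{-2}$. If $\|\zz-\xx\|_\infty\le\eps$, the inequality $\log(1+a)\le\sqrt a$ gives
$$U(\zz)\le\frac1\pi\int_\zR\frac{\log(1+\eps+\eps|t|)}{1+t^2}\,dt\le(1+\sqrt2)\sqrt\eps<\frac1m.$$
So this polydisc lies in $e^{1/m}\Omega$. By the mean value inequality and homogeneity,
$$|Q_0(\xx)|^2\le(\pi\eps^2)^{-d}e^{2+2d/m}(\pi d)^d\le(120\,d\,m^2)^{2d}.$$
Write $Q_0=Q_1+iQ_2$ with $Q_1,Q_2$ real. Both have norm at most $(120\,d\,m^2)^d$, and one of them has modulus at least $1/2$ at $\zz_0$. Normalizing that one gives $Q$.
\end{proof}

Next we collect some properties of the Dini integral. The function $\Delta=\Delta_{\xx,\yy}$ is convex and $0\le\Delta(t)\le2t$ for $t\ge0$. So $\Delta(t)/t$ is nondecreasing, with values in $[0,2]$. For $0<r\le s\le1$ it follows that
\begin{gather}
\II_X(s)\le\II_X(r)\le\II_X(s)+\tfrac2\pi\log(s/r),\label{slow}\\
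\II_X(r)\log(1/s)\le\II_X(s)\log(1/r),\label{average}\\
\frac{\Delta(s)}s\log(1/s)\le\pi\,\II_X(s).\label{slope}
\end{gather}
For \eqref{average}, note that $\pi I_{\xx,\yy}(s)/\log(1/s)$ is the mean of $\Delta(t)/t$ over $[s,1]$ with respect to $dt/t$.

\begin{lem}\label{dini}
For $\xx,\yy\in S_X$ and $0<s\le1$ we have $|U_X(\xx+is\yy)-sI_{\xx,\yy}(s)|\le Cs$.
\end{lem}

\begin{proof}
With $\lambda(t)=\log(\|\xx+t\yy\|\,\|\xx-t\yy\|)$ we have
$$U_X(\xx+is\yy)=\frac s\pi\int_0^\infty\frac{\lambda(t)}{s^2+t^2}\,dt.$$
Since $|1-t|\le\|\xx\pm t\yy\|\le1+t$, we get $|\lambda(t)-\Delta(t)|\le2t^2$ for $t\le1/2$, and $\int_{1/2}^\infty|\lambda(t)|t^{-2}dt\le C$. So the integral differs from $\int_0^1\Delta(t)(s^2+t^2)^{-1}dt$ by at most $C$. Finally, $\Delta(t)\le2t$ gives
\[\int_0^s\frac{\Delta(t)}{s^2+t^2}\,dt\le1,\qquad\int_s^1\Delta(t)\Big(\frac1{t^2}-\frac1{s^2+t^2}\Big)dt\le1.\qedhere\]
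\end{proof}

\begin{lem}\label{growth}
Let $P\in\PP(^mX)$ with $\|P\|\le1$, let $\xx,\yy\in S_X$ and let $p(t)=P(\xx+t\yy)$. If $0<r\le1/2$ and $|a|,|b|\le r$, then
$$\log|p(a+ib)|\le m\big(|b|\,\II_X(r)+Cr\big).$$
\end{lem}

\begin{proof}
By symmetry and continuity we may assume $b>0$. Put $\kappa=\|\xx+a\yy\|\in[1-r,1+r]$ and $s=b/\kappa$, so that $s\le b+2r^2\le2r$. By \eqref{poisson} and Lemma \ref{dini},
$$\tfrac1m\log|p(a+ib)|\le\log\kappa+s\,\II_X(s)+Cs.$$
By \eqref{slow}, $s\,\II_X(s)\le s\,\II_X(r)+r$ and $r\,\II_X(r)\le1$. The result follows.
\end{proof}

Two functionals at each dyadic scale are enough to recover the Dini integral.

\begin{lem}\label{model}
Let $\xx,\yy\in S_X$, $J\ge1$ and $d=2J+4$. There is a norm one operator $\Gamma:X\to\ell_\infty^d$ such that $\Gamma\xx$ and $\Gamma\yy$ are unit vectors and
$$I_{\Gamma\xx,\Gamma\yy}(2^{-J})\ge I_{\xx,\yy}(2^{-J})-1.$$
\end{lem}

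\begin{proof}
Take as coordinates of $\Gamma$ functionals norming $\xx$, $\yy$ and $\xx\pm2^{-j}\yy$ for $0\le j\le J$. The numbers $\delta_j=2^j\Delta(2^{-j})$ are then the same for both pairs of vectors. Since $\Delta(t)/t$ is monotone,
$$I_{\xx,\yy}(2^{-J})\le\frac{\log2}\pi\sum_{j=0}^{J-1}\delta_j,\qquad I_{\Gamma\xx,\Gamma\yy}(2^{-J})\ge\frac{\log2}\pi\sum_{j=1}^{J}\delta_j.$$
The two sums differ by at most $\delta_0\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $M_n=\MM(n,1,X)$ and $\II=\II_X$.

\emph{The lower bound in \eqref{sharp}.} Since $\II(1/m)\le\log m$, we may assume that $m$ exceeds a large absolute constant. We first note that $M_n\le M_m+m$ for $n\le m$. Indeed, if $Q\in\PP(^nX)$, $\xx,\yy\in S_X$ and $\varphi$ norms $\xx$, then
$$d(Q\varphi^{m-n})(\xx)(\yy)=dQ(\xx)(\yy)+(m-n)Q(\xx)\varphi(\yy).$$
A directional derivative of a homogeneous polynomial is again homogeneous. Hence every $p$ as in Lemma \ref{growth} satisfies $|p^{(j)}(0)|\le(M_m+m)^j$ for all $j$, and so
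\begin{equation}\label{taylor}
|p(is)|\le e^{s(M_m+m)}\qquad(s>0).
\end{equation}

Choose $s=2^{-J}$ with $\log^2m\le ms<2\log^2m$, and fix $\xx,\yy\in S_X$. Take $\Gamma$ from Lemma \ref{model}, so that $d\le C\log m$. Take $Q$ from Proposition \ref{cube} with $\zz_0=\Gamma\xx+is\Gamma\yy$, and let $P=Q\circ\Gamma$. Then $\|P\|\le1$ and $p(is)=Q(\zz_0)$. Lemma \ref{dini}, applied in $\ell_\infty^d$, gives
$$\log|p(is)|\ge ms\big(I_{\xx,\yy}(s)-C\big)-d\log(240\,d\,m^2).$$
The last term is at most $C\log^2m\le Cms$. Comparing with \eqref{taylor}, taking the supremum over $\xx,\yy$ and using \eqref{average}, we obtain
$$\frac{M_m}m\ge\II(s)-C\ge\Big(1-C\frac{\log\log m}{\log m}\Big)\II(1/m)-C.$$

\emph{The upper bound in \eqref{sharp}.} We use a truncated form of the interpolation formula behind the classical Bernstein inequality. Let $p$ be as in Lemma \ref{growth}, let $\varphi$ norm $\xx$, and put
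$$\alpha=\varphi(\yy),\qquad f(z)=e^{-\alpha z}p(z/m),\qquad\delta=m\Delta(1/m)\le2.$$
Since $\|\xx-t\yy\|\ge1-\alpha t$, we have $\|\xx+t\yy\|\le1+\alpha t+\Delta(|t|)$. Therefore
$$|f(t)|\le e^{m\Delta(|t|/m)}\le e^{\delta|t|}\le1+4\delta|t|\qquad(-1\le t\le1).$$
Let $N$ be the least positive integer with $\pi N\ge\II(1/m)$. On the boundary of the square $|\re z|,|\im z|\le1$ we have $|\cos\pi Nz|\ge ce^{\pi N|\im z|}$. By Lemma \ref{growth} with $r=1/m$, we also have $|f(z)|\le Ce^{\pi N|\im z|}$ there. Integrate $f(z)/(z^2\cos\pi Nz)$ over this boundary. With $t_j=(j+\frac12)/N$, the residue theorem yields
$$|f'(0)|\le\sum_{j=-N}^{N-1}\frac{|f(t_j)|}{\pi Nt_j^2}+C\le\pi N+C\delta\log(eN)+C,$$
where we used $\sum_{j\in\mathbb Z}(j+\frac12)^{-2}=\pi^2$. Now $\pi N\le\II(1/m)+\pi$ and $N\le1+\log m$, while $\delta\le\pi\II(1/m)/\log m$ by \eqref{slope}. As $|p'(0)|/m\le|f'(0)|+1$, this proves \eqref{sharp}.

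\emph{The upper bound in \eqref{order}.} Let $\Lambda=1+\II(k/m)$ and $r=k/(2m\Lambda)$. By \eqref{slow}, $\II(r)\le2\Lambda$. Lemma \ref{growth} then gives $|p(z)|\le e^{Ck}$ for $|z|=r$. By Cauchy's estimate, $|p^{(k)}(0)|\le k!\,r^{-k}e^{Ck}\le(Cm\Lambda)^k$.

\emph{The lower bound in \eqref{order}.} By \eqref{sharp}, $M_n\ge n(\frac12\II(1/n)-C)$ for every $n\ge1$. Let $n=\lfloor m/k\rfloor$. Choose a norm one $Q_0\in\PP(^nX)$ and $\xx,\yy\in S_X$ with $|dQ_0(\xx)(\yy)|\ge M_n/2$. Let $\varphi$ norm $\xx$ and put
$$Q=\tfrac12\big(Q_0-Q_0(\xx)\varphi^n\big),\qquad P=Q^k\varphi^{m-nk}.$$
Then $\|P\|\le1$ and $|dQ(\xx)(\yy)|\ge M_n/4-n/2$. Since $Q(\xx)=0$, we have $\hat d^kP(\xx)(\yy)=k!\,(dQ(\xx)(\yy))^k$. Also $m/2\le nk\le m$, and $\II(1/n)\ge\II(k/m)-1$ by \eqref{slow}. Hence
$$\MM(m,k,X)^{1/k}\ge m\big(c\,\II(k/m)-C\big).$$
On the other hand, the polynomial $\varphi^m$ shows that $\MM(m,k,X)\ge m!/(m-k)!\ge(m/e)^k$. A suitable convex combination of the two bounds finishes the proof.
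\end{proof}

\subsection{Consequences}

Taking $k=1$ in \eqref{order} and letting $m\to\infty$, we obtain the characterization announced in the introduction.

\begin{cor}
A real Banach space $X$ satisfies $\sup_m\MM(m,1,X)/m<\infty$ if and only if
$$\sup_{\xx,\yy\in S_X}\int_0^1\frac{\|\xx+t\yy\|+\|\xx-t\yy\|-2}{t^2}\,dt<\infty.$$
\end{cor}

The fastest growth is detected by the modulus of smoothness $\rho_X(t)=\frac12\sup_{\xx,\yy\in S_X}\Delta_{\xx,\yy}(t)$. Recall that $X$ is uniformly smooth when $\rho_X'(0)=\lim_{t\downarrow0}\rho_X(t)/t$ vanishes.

\begin{cor}
For every real Banach space $X$,
$$\lim_{m\to\infty}\frac{\MM(m,1,X)}{m\log m}=\frac2\pi\,\rho_X'(0).$$
In particular, $X$ is uniformly smooth if and only if $\MM(m,1,X)=o(m\log m)$.
\end{cor}

\begin{proof}
By \eqref{slope} and the definition of $\II_X$,
$$\frac2\pi\,\frac{\rho_X(s)}s\log\frac1s\le\II_X(s)\le\frac2\pi\int_s^1\frac{\rho_X(t)}{t^2}\,dt.$$
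So $\II_X(s)/\log(1/s)\to\frac2\pi\rho_X'(0)$ as $s\to0$, and \eqref{sharp} applies.
\end{proof}

In the next statement, $\frac1{p-1}+\log p$ is read as $\infty$ for $p=1$ and $p=\infty$.

\begin{cor}
Let $X$ be a real $L_p$-space of dimension at least two, $1\le p\le\infty$. Then, with constants independent of $p$,
$$\MM(m,k,X)^{1/k}\asymp m\min\Big\{\log\frac{em}k,\ \frac1{p-1}+\log p\Big\}.$$
\end{cor}

\begin{proof}
Let $0<t\le1$. By \cite{Lin}, $1+\rho_X(t)$ equals $(1+t^p)^{1/p}$ if $p\le2$, and $\big(\frac{(1+t)^p+(1-t)^p}2\big)^{1/p}$ if $2\le p<\infty$. For $p=\infty$ it equals $1+t$. These values are attained, for all $t$ at once, by one pair of vectors of $\ell_p^2\subset X$: the pair $(1,0),(0,1)$ if $p\le2$, and the pair $2^{-1/p}(1,\pm1)$ if $p\ge2$. Hence $\II_X(s)=\frac2\pi\int_s^1\rho_X(t)t^{-2}dt$. The formulas give $\rho_X(t)\asymp t^p$ for $p\le2$ and $\rho_X(t)\asymp\min\{pt^2,t\}$ for $p\ge2$. Now integrate and use \eqref{order}.
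\end{proof}

\section{Asymptotics of Harris' constants}\label{universal}

Let $\mathcal E_m$ be the set of real polynomials with $|p(t)|\le(1+|t|)^m$ on $\zR$. Every $p$ as in Lemma \ref{growth} belongs to $\mathcal E_m$. Conversely, if $p\in\mathcal E_m$, then $t_1^mp(t_2/t_1)$ has norm at most one on $\ell_1^2$. This is Harris' reduction \cite{H2}:
$$c_{m,k}=\MM(m,k,\ell_1^2)=\max_{p\in\mathcal E_m}|p^{(k)}(0)|.$$
Put $a_k=c_{m,k}/k!$ and $a_0=1$. The set $\mathcal E_m$ contains $(1+t)^m$ and is invariant under $p\mapsto t^mp(1/t)$. Hence $a_k=a_{m-k}\ge\binom mk$.

Fix $m\ge3$ and $\eps\in\{0,1\}$. Let $n\ge2$ be the number of integers in $[0,m]$ with the parity of $\eps$. We gather the constants of this parity in the functions
$$A(r)=\sum_{l=0}^{n-1}a_{\eps+2l}\,r^{\eps+2l},\qquad T(z)=i^\eps A(-iz),\qquad R(z)=\frac{T(z)}{(1+z)^m}.$$
Note that $|T(z)|\le A(|z|)$ and that $R(0),R(\infty)\in\{0,\pm1\}$. The classical arguments of Chebyshev and V.~A.~Markov show that $T$ is itself extremal; compare \cite{H2}.

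\begin{lem}\label{cheb}
We have $T\in\mathcal E_m$, and there are points $0\le x_1<\dots<x_n\le\infty$ with $R(x_j)=(-1)^{j-1}$.
\end{lem}

\begin{proof}
Let $V$ be the real span of the monomials $t^{\eps+2l}$, $0\le l<n$. For $p\in V$ write $p^*=p/(1+t)^m$, and norm $V$ by $\max_{[0,\infty]}|p^*|$. Let $T_0$ maximize $|p(i)|$ over the unit ball of $V$.

Suppose that $T_0^*$ does not take the values $\pm1$ alternately at $n$ points. Then the signs of $T_0^*$ on the set $\{|T_0^*|=1\}$ are separated by $\nu\le n-2$ points $s_j\in(0,\infty)$. For a suitable sign,
$$p_0(t)=\pm t^\eps(1+t^2)^{n-1-\nu}\prod_{j=1}^\nu(t^2-s_j^2)\in V$$
satisfies $p_0^*T_0^*>0$ on that set. (If the set contains $0$ then $\eps=0$, and if it contains $\infty$ then $\deg p_0=m$.) For small $\tau>0$, the polynomial $T_0-\tau p_0$ has norm less than one and the same value at $i$, a contradiction. So, after changing the sign of $T_0$ if needed, $T_0^*(x_j)=(-1)^{j-1}$ at $n$ points $x_1<\dots<x_n$.

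By Lagrange interpolation, every $p\in V$ equals $\sum_j(-1)^{j-1}p^*(x_j)\,\ell_j$, where
$$\ell_j(t)=\lambda_j\,t^\eps\prod_{h\ne j}(x_h^2-t^2),\qquad\lambda_j>0,$$
and a factor with $x_h=\infty$ is omitted. In each $\ell_j$ the coefficient of $t^{\eps+2l}$ is zero or has sign $(-1)^l$. Thus $T_0=\sum_j\ell_j$ maximizes the moduli of all the coefficients over the unit ball of $V$. This ball consists of the parts of parity $\eps$ of the elements of $\mathcal E_m$. Hence $T_0=T$.
\end{proof}

It follows that $T$ has $n-1$ positive zeros $z_1<\dots<z_{n-1}$ separating the $x_j$. Together with \eqref{poisson} for $\ell_1^2$, this gives
\begin{equation}\label{product}
A(r)=a_\eps r^\eps\prod_{j=1}^{n-1}\big(1+r^2/z_j^2\big)\le e^{mg(r)}\qquad(r>0).
\end{equation}

We want to write $R$ as the cosine or sine of a holomorphic phase. This is a standard way of describing extremal polynomials (see \cite{SY}). Because of the corner of the weight, we work in the open first quadrant $\QQ$.

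\begin{lem}\label{omit}
If $\re z\ge0$ and $\im z>0$, then $R(z)\notin[-1,1]$.
\end{lem}

\begin{proof}
For $\tau\in[-1,1]$ let $F_\tau(z)=T(z)-\tau(1+z)^m$. Since $a_k\ge\binom mk$ and $n\ge2$, for $r>0$ we have
$$\re\big(i^{-\eps}F_\tau(ir)\big)=\sum_{l=0}^{n-1}\Big(a_{\eps+2l}-\tau(-1)^l\binom m{\eps+2l}\Big)r^{\eps+2l}>0.$$
This settles the case $\re z=0$. For $0<\tau<1$ we also have $F_\tau(0)\ne0$ and $\deg F_\tau=m$. So the number of zeros of $F_\tau$ in the right half-plane does not depend on $\tau\in(0,1)$.

Let $\nu$ be the number of pairs $(x_j,\zeta)$ such that $R(x_j)=1$ and $\zeta\in[0,\infty]$ is a zero of $R$ adjacent to $x_j$. The zeros of $R$ in the closed right half-plane, including $\infty$, are simple and lie in $[0,\infty]$. Hence, for small $\tau>0$, the equation $R=\tau$ has exactly $\nu$ solutions in the right half-plane, all simple. The count is therefore $\nu$ for every $\tau\in(0,1)$. The intermediate value theorem supplies $\nu$ positive solutions, so none lies in $\QQ$.

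The case $-1<\tau<0$ is the same, and the case $\tau=0$ follows from \eqref{product}. Finally $R(\QQ)$ is open, so it also omits $\pm1$.
\end{proof}

By Lemma \ref{omit}, $R=\frac12(W+1/W)$ for a holomorphic function $W$ on $\QQ$ with $|W|>1$. At each boundary point the cluster set of $W$ is finite and connected. So $W$ extends continuously to the closure of $\QQ$ in the Riemann sphere. Moreover $W(0)=i^\eps$; for $\eps=1$ this holds because $\im W$ and $\im R$ have the same sign and $R'(0)>0$. We may thus write $W=i^\eps e^{-i\Phi}$, with $\Phi$ continuous on the closure and $\Phi(0)=0$. Then $\Phi$ is real on $[0,\infty]$, has positive imaginary part elsewhere, and
\begin{equation}\label{phase}
i^{-\eps}T(z)=\tfrac12(1+z)^me^{-i\Phi(z)}\big(1+(-1)^\eps e^{2i\Phi(z)}\big).
\end{equation}
That is, $R=\cos\Phi$ if $\eps=0$ and $R=\sin\Phi$ if $\eps=1$. In both cases $\sinh\im\Phi\le|R|\le\cosh\im\Phi$.

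We compare $\Phi$ with $m\theta$, where
$$\theta(z)=\frac2\pi\int_0^z\frac{\log(1/\zeta)}{1-\zeta^2}\,d\zeta.$$
This function is holomorphic off $(-\infty,0]$, real on the positive axis, and continuous on the closure of $\QQ$, including $\infty$. For $r>0$, a direct computation and \eqref{defg} give
\begin{equation}\label{theta}
\theta(ir)=\arctan r+\frac{2i}\pi\int_0^r\frac{\log(1/s)}{1+s^2}\,ds,\qquad(1+ir)e^{-i\theta(ir)}=e^{g(r)}.
\end{equation}
The integral in \eqref{theta} is positive, so $\im\theta>0$ in $\QQ$ by the minimum principle. Near the origin, $\theta(z)=\frac2\pi z\log(1/|z|)+O(|z|)$. Hence $\eta(r):=\im\theta(re^{i\pi/4})$ is positive, and $\eta(r)\sim\frac{\sqrt2}\pi r\log(1/r)$ as $r\to0$. On the imaginary axis we write
$$\Phi(ir)=\beta(r)+b(r)+iv(r),\qquad\beta(r)=m\arctan r,\qquad q(r)=e^{-2v(r)},$$
with $b$ and $v$ real. We also put $E=\Phi-m\theta$.

\begin{lem}\label{estimates}
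For $r>0$ we have $|b|\le\frac\pi2q<\frac\pi2$ and
\begin{equation}\label{tan}
\tan b=\frac{(-1)^\eps q\sin2\beta}{1-(-1)^\eps q\cos2\beta},\qquad v\ge m\eta-5.
\end{equation}
For $z\in\QQ\cup(0,\infty)$,
\begin{equation}\label{schwarz}
E(z)=\frac2\pi\int_0^\infty\frac{z\,b(r)}{z^2+r^2}\,dr.
\end{equation}
\end{lem}

\begin{proof}
Since $A(r)>0$, formula \eqref{phase} shows that $e^{-ib}\big(1+(-1)^\eps qe^{2i(\beta+b)}\big)$ is positive. As $q<1$, this forces $\cos b>0$. So $|b|<\pi/2$, because $b$ is continuous and $b(0)=0$. Taking imaginary parts gives $\sin b=(-1)^\eps q\sin(2\beta+b)$. This yields the bound on $|b|$ and the formula for $\tan b$.

By reflection, $E$ extends to a bounded holomorphic function on the right half-plane. By \eqref{theta}, $\re E(\pm ir)=b(r)$. Poisson's formula gives \eqref{schwarz} for $z>0$, and analytic continuation gives it in $\QQ$.

Let $z=re^{i\pi/4}$. Then \eqref{schwarz} gives $|E(z)|\le\pi/\sqrt2<3$. Also $|R(z)|\le|R(ir)|$, since $|T(z)|\le A(r)$ and $|1+z|\ge|1+ir|$. Therefore
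$$e^{m\eta(r)-3}\le e^{\im\Phi(z)}\le2|R(z)|+1\le3e^{v(r)},$$
which proves the bound on $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harris}]
Put $L=\frac2\pi m\log m$. For fixed $s>0$, as $m\to\infty$,
$$m\theta(s/L)\to s,\qquad mg(s/L)\to s,\qquad\beta(s/L)\to0.$$

(1) We claim that $b(s/L)\to0$ for each $s>0$. For $\eps=1$ this follows at once from \eqref{tan}. Let $\eps=0$. By \eqref{schwarz}, $|E|\le\pi/2$ on the positive axis. So for large $m$ we have $\Phi(4/L)>\pi/2$, and hence $z_1\le4/L$. By \eqref{product},
$$\cosh v(s/L)\ge|R(is/L)|\ge1+s^2/16-o(1).$$
Thus $q(s/L)$ stays away from $1$, and \eqref{tan} again proves the claim.

Dominated convergence in \eqref{schwarz} now gives $\Phi(s/L)\to s$. By \eqref{product}, the polynomials $T(z/L)$ are locally uniformly bounded. By Vitali's theorem,
\begin{equation}\label{limit}
T(z/L)\to\cos z\quad(\eps=0),\qquad T(z/L)\to\sin z\quad(\eps=1),
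\end{equation}
locally uniformly in $\zC$. Taking $k$ derivatives at $0$, with $\eps$ the parity of $k$, gives $c_{m,k}/L^k\to1$.

(2) Let $\eps=1$ and $u=\beta+b$. If $\beta<\pi/2$, then \eqref{tan} gives $0\le u\le\beta$ and
\begin{equation}\label{tanh}
\tan u=\frac{1-q}{1+q}\tan\beta=\tanh v\,\tan\beta.
\end{equation}
If $\beta\ge\pi/2$, then $u>0$ because $|b|<\pi/2$. Poisson's formula gives $\Phi(x)=\frac2\pi\int_0^\infty\frac{xu(r)}{x^2+r^2}dr$ for $x>0$. Since $R=\sin\Phi$, we have $c_{m,1}=R'(0)=\lim_{x\downarrow0}\Phi(x)/x$. By monotone convergence, $c_{m,1}=\frac2\pi\int_0^\infty u(r)r^{-2}dr$. Hence
\begin{equation}\label{split}
\frac{\pi c_{m,1}}{2m}=\int_{1/L}^\infty\frac{\arctan r}{r^2}\,dr+\int_0^{1/L}\frac{u(r)}{mr}\,\frac{dr}r+\int_{1/L}^\infty\frac{b(r)}{mr}\,\frac{dr}r.
\end{equation}
The first integral is $\log L+1+o(1)$. In the other two substitute $r=s/L$. By \eqref{limit}, $R(is/L)\to i\sinh s$, so $v(s/L)\to s$. By \eqref{tanh},
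$$\frac{u(r)}{mr}\to\tanh s,\qquad\frac{b(r)}{mr}\to\tanh s-1.$$

We check that the limit may be taken inside the integrals. Let $m$ be large. For $s\le1$, formula \eqref{tanh} gives $u\le2mrv$, and
$$v\le\sinh v\le|R(ir)|\le A(s/L)\le sA(1/L)\le Cs.$$
So $u(r)/(mr)\le Cs$. Next, $|b|\le2q\beta$ for all $r$. This follows from \eqref{tan} when $\beta\le\pi/4$, and from $|b|\le\frac\pi2q$ otherwise. For $1/L\le r\le m^{-1/2}$ we have $m\eta(r)\ge cs$, so $|b(r)|/(mr)\le2q\le Ce^{-cs}$. The range $r>m^{-1/2}$ contributes at most $\frac\pi2m^{-1/2}$ to the last integral in \eqref{split}.

The sum of the last two integrals in \eqref{split} therefore tends to
$$\int_0^1\frac{\tanh s}s\,ds+\int_1^\infty\frac{\tanh s-1}s\,ds=-\int_0^\infty\frac{\log s}{\cosh^2s}\,ds=\gamma+\log\frac4\pi;$$
see \cite[4.371]{GR} for the last equality. Since $\log L=\log m+\log\log m+\log\frac2\pi$, part (2) follows.

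(3) Since $g(1/r)=g(r)-\log r$, both sides of the formula are unchanged when $k$ is replaced by $m-k$. So we may work along a sequence with $k\le m/2$, that is $r_0\le1$, and with $k$ of fixed parity $\eps$. For each fixed $s>0$, the functions $\mu(r)$, $r\mu'(r)$ and $\eta(sr)$ are positive and continuous on $(0,1]$, and have order $r\log(1/r)$ at the origin. As $m\mu(r_0)=k\to\infty$, we get
$$\sigma^2:=mr_0\mu'(r_0)\to\infty,\qquad m\eta(sr_0)\to\infty.$$
By Lemma \ref{estimates}, $b(sr_0)\to0$ for each $s>0$. For each $z$ on the ray $\arg z=\pi/4$, it follows from \eqref{schwarz} that $E(r_0z)\to0$ and $\im\Phi(r_0z)\to\infty$.

The integral in \eqref{defg} extends $g$ holomorphically to the right half-plane. So
$$F(z)=2A(-iz)e^{-mg(-iz)}$$
is holomorphic in the upper half-plane, and $F(-\bar z)=\overline{F(z)}$. By \eqref{theta} and \eqref{phase}, in $\QQ$ we have
$$F=2i^{-\eps}R\,e^{im\theta}=e^{-iE}\big(1+(-1)^\eps e^{2i\Phi}\big).$$
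The first expression, the symmetry and the maximum principle give $|F|\le2$. The second gives $F(r_0z)\to1$ on the ray. By Vitali's theorem, $F(r_0z)\to1$ locally uniformly in the upper half-plane. Thus, uniformly for complex $|\tau|\le1$,
\begin{equation}\label{strong}
\log A(r_0e^\tau)=mg(r_0e^\tau)-\log2+o(1).
\end{equation}

We extract the coefficient $a_k$ by Harper's method \cite{Har}. Let $S$ be a random variable with $\mathbb P(S=j)=a_jr_0^j/A(r_0)$ for $j$ of parity $\eps$. Differentiating \eqref{strong} at $\tau=0$ shows that $S$ has mean $k+o(1)$ and variance $\sigma^2+o(1)$. By \eqref{product}, $(S-\eps)/2$ is distributed as a sum of independent Bernoulli variables. Hence
$$|\mathbb Ee^{itS}|\le\exp\big(-\tfrac12\operatorname{Var}(S)\sin^2t\big),$$
and $\mathbb Ee^{it(S-k)/\sigma}\to e^{-t^2/2}$ by the central limit theorem. Since $S-k$ is even, dominated convergence gives
$$\frac{a_kr_0^k}{A(r_0)}=\frac1\pi\int_{-\pi/2}^{\pi/2}\mathbb Ee^{it(S-k)}\,dt\sim\frac2{\sqrt{2\pi}\,\sigma}.$$
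Finally, $A(r_0)\sim\frac12e^{mg(r_0)}$ by \eqref{strong}, and (3) follows.
\end{proof}

We end with the corresponding statement for coefficients in several variables, which is the setting of Mazur and Orlicz.

\begin{cor}
Fix positive integers $k_1,\dots,k_d$ with sum $k$. As $m\to\infty$, the largest coefficient of $t_0^{m-k}t_1^{k_1}\cdots t_d^{k_d}$ in a norm one real polynomial of $\PP(^m\ell_1^{d+1})$ is asymptotic to
$$\frac{1}{k_1!\cdots k_d!}\Big(\frac2\pi m\log m\Big)^k.$$
\end{cor}

\begin{proof}
Multiplied by $k_1!\cdots k_d!$, the coefficient is a partial derivative of order $k$ at $(1,0,\dots,0)$. This derivative is at most $c_{m,1}c_{m-1,1}\cdots c_{m-k+1,1}$. For the polynomial $\pm t_0^mT\big((t_1+\dots+t_d)/t_0\big)$, with $\eps$ the parity of $k$, it equals $c_{m,k}$. By Theorem \ref{harris}, both bounds are asymptotic to $(\frac2\pi m\log m)^k$.
\end{proof}

\end{document}
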